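\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}[1]{\langle#1\rangle}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\ds}{\diamondsuit}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
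\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\JJ}{\mathbb{J}}

\title[A short proof of the Hirose--Maesaka--Watanabe theorem]
{A short proof of the Hirose--Maesaka--Watanabe theorem on multiple $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirose, Maesaka and Watanabe proved Bachmann's conjectures
$\cZ_q^\circ=\cZ_q$ and $\cZ_{q,1}^\circ=\cZ_{q,1}$ by means of explicit
identities, with integer coefficients, between truncated multiple $q$-zeta
values. We give a short proof of the same identities. The noncommutative
generating series of the truncated sums is a product of elementary factors,
and we find its dependence on the truncation point by interchanging
neighbouring factors. The interchange comes down to the identity
$b(D+Hb)=(D+bH)b$ for commuting elements $b$ and $D$.
\end{abstract}

\maketitle

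\section{Introduction}

This paper gives a short and self-contained proof of a theorem of Hirose,
Maesaka and Watanabe \cite{HMW} on $q$-analogues of multiple zeta values. We
prove the theorem in its full form, that is, for truncated sums and with the
same explicit integer coefficients.

Write $\qq{n}:=1-q^n$. For $d\in\{0,1\}$, let $\cZ_{q,d}\subset\QQ[[q]]$ be the
$\QQ$-span of $1$ and the series
\[
\sum_{0<n_1<\cdots<n_r}\prod_{j=1}^r\frac{F_j(q^{n_j})}{\qq{n_j}^{k_j}}
\qquad\bigl(r,k_j\ge1,\ F_j\in\QQ[t],\ \deg F_j\le k_j-d,\ F_r(0)=0\bigr).
\]
Requiring $F_j(0)=0$ for every $j$ defines the subspace $\cZ_{q,d}^\circ$. The
subscript $d=0$ is omitted. Bachmann conjectured that
\begin{equation}\label{eq:conj}
\cZ_q^\circ=\cZ_q,\qquad \cZ_{q,1}^\circ=\cZ_{q,1};
\end{equation}
see \cite[Conjecture~4.3]{Bachmann} for the first equality and
\cite[Section~1]{HMW} for the history of both.

The explicit form of \eqref{eq:conj} involves two models. An \emph{index} is a
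finite sequence of positive integers; it is \emph{admissible} if it does not
end in $1$. A \emph{barred index} may also contain a symbol $\bar1$, but not in
the last place. For $\bk=(k_1,\dots,k_r)$ barred, respectively admissible, put
\[
\zeta_q^\dagger(\bk):=
\sum_{\substack{0<n_1\le\cdots\le n_r\\ n_i<n_{i+1}\ (k_i\ne\bar1)}}
\ \prod_{k_j\ne\bar1}\frac{q^{n_j}}{\qq{n_j}^{k_j}},
\qquad
\zeta_q^{\BZ}(\bk):=\sum_{0<n_1<\cdots<n_r}\prod_{j=1}^r
\frac{q^{n_j(k_j-1)}}{\qq{n_j}^{k_j}}.
\]
All such sums are $1$ for $\bk=\emptyset$. The first model is from \cite{HMW}
and the second is due to Bradley \cite{Bradley} and Zhao \cite{Zhao}. They span
$\cZ_q$ and $\cZ_{q,1}$, and the smaller spaces are obtained by forbidding the
entries $\bar1$ and $1$, respectively (Lemma~\ref{lem:span}).

Let $\JJ$ be the set of sequences of positive integers of even length,
including $\emptyset$. For $\bc=(l_1,k_1,\dots,l_r,k_r)\in\JJ$, let $|\bc|$ be
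the sum of its entries, and put
\[
\bc^0:=(\{\bar1\}^{l_1-1},k_1,\dots,\{\bar1\}^{l_r-1},k_r),\qquad
\bc^1:=(\{1\}^{l_1-1},k_1+1,\dots,\{1\}^{l_r-1},k_r+1),
\]
where $\{a\}^m$ stands for $m$ copies of $a$. Then $\bc^0$ runs through all
barred indices and $\bc^1$ through all admissible indices.

Let $\h^1$ and $\h^{\ge2}$ be the unital subrings of $\ZZ\langle x,y\rangle$
generated by the words $yx^{k-1}$ with $k\ge1$ and with $k\ge2$, respectively.
We denote by $Z_q^\dagger$ (on $\h^1$) and $Z_q^{\BZ}$ (on $\h^{\ge2}$) the
linear maps sending $yx^{k_1-1}\cdots yx^{k_r-1}$ to $\zeta_q^\dagger(\bk)$ and
$\zeta_q^{\BZ}(\bk)$. The theorem concerns explicit elements
$\fE_q(\bc)\in\h^1$ and $\fD_q(\bc)\in\h^{\ge2}$. We construct them in
Definition~\ref{def:E}, and Proposition~\ref{prop:same} shows that they are
the elements so denoted in \cite{HMW}.

\begin{theorem}[{\cite[Theorem~1.1]{HMW}}]\label{thm:inf}
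Every $\bc\in\JJ$ satisfies
\[
\zeta_q^\dagger(\bc^0)=Z_q^\dagger\bigl(\fE_q(\bc)\bigr),\qquad
\zeta_q^{\BZ}(\bc^1)=Z_q^{\BZ}\bigl(\fD_q(\bc)\bigr).
\]
Consequently, both equalities in \eqref{eq:conj} hold.
\end{theorem}

This is the limit of a statement about finite sums. For $N\ge1$, put
\begin{align*}
\zeta_{q,N}^\dagger(\bk)&:=
\sum_{\substack{0<n_1\le\cdots\le n_r<N\\ n_i<n_{i+1}\ (k_i\ne\bar1)}}
\ \prod_{k_j=\bar1}\frac1{\qq{N-n_j}}
\prod_{k_j\ne\bar1}\frac{q^{n_j}}{\qq{n_j}^{k_j}},\\
\zeta_{q,N}^{\BZ}(\bk)&:=\sum_{0<n_1<\cdots<n_r<N}\ \prod_{j=1}^r
\frac{q^{n_j(k_j-1)}}{\qq{n_j}^{k_j}},\\
\zeta_{q,N}^{\ds,\BZ}(\bk)&:=\sum_{A\subset\{i\mid k_i=1\}}\
\sum_{\substack{0<n_1\le\cdots\le n_r<N\\ n_i<n_{i+1}\ (i\notin A)}}
\ \prod_{j\in A}\frac{q^{N-n_j}}{\qq{N-n_j}}
\prod_{j\notin A}\frac{q^{n_j(k_j-1)}}{\qq{n_j}^{k_j}},
\end{align*}
where $\bk$ is a barred index, an index, and an admissible index,
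respectively. These are rational functions of $q$. The first two give linear
maps $Z_{q,N}^\dagger$ and $Z_{q,N}^{\BZ}$ on $\h^1$ as before.

\begin{theorem}[{\cite[Theorem~1.2]{HMW}}]\label{thm:fin}
Every $N\ge1$ and $\bc\in\JJ$ satisfy
\[
\zeta_{q,N}^\dagger(\bc^0)=Z_{q,N}^\dagger\bigl(\fE_q(\bc)\bigr),\qquad
\zeta_{q,N}^{\ds,\BZ}(\bc^1)=Z_{q,N}^{\BZ}\bigl(\fD_q(\bc)\bigr).
\]
\end{theorem}

The proof runs as follows. The left-hand sides (the second one after
$q\mapsto q^{-1}$) are coefficients of a noncommutative product
\[
\Phi_N=(P_{N-1}Q_1)(P_{N-2}Q_2)\cdots(P_1Q_{N-1})
\]
whose factors $P_m$ and $Q_n$ are elementary and do not involve $N$. Moving the
brackets by one place gives
\[
\Phi_{N+1}=P_N\,(Q_1P_{N-1})(Q_2P_{N-2})\cdots(Q_{N-1}P_1)\,Q_N.
\]
The brackets of $\Phi_N$ reappear here with their two factors interchanged. We
show that a conjugation and a change of variables, \emph{the same for all
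brackets}, restore the order (Lemma~\ref{lem:exchange}). The result is a linear
recurrence in $N$, and Theorem~\ref{thm:fin} is its solution.

\begin{remark}
The finite models, their joint treatment through $q\mapsto q^{-1}$, and the
plan of finding a recurrence in $N$ are taken from \cite{HMW}. The plan goes
back to the work of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} on the case
$q=1$, which in turn builds on \cite{MSW}. Our Proposition~\ref{prop:rec} is a
noncommutative form of \cite[Corollary~3.5]{HMW}. There the recurrence is first
written down as a sum over partial domino tilings. It is then verified by
introducing a second truncation parameter and carrying out an induction with a
case analysis of tilings. Lemma~\ref{lem:exchange} replaces all of this.
Tilings occur below only in Section~\ref{sec:compare}, where we translate our
formula into the notation of \cite{HMW}.
\end{remark}

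\begin{remark}
Taking the theorem of \cite{HMW} as given, van Ittersum \cite{vI} solved the
recursion for the words by inverting a matrix of the form $1+y\mathsf C$, and
obtained depth bounds and ordered matrix products. Definition~\ref{def:E} has
the same shape as his formula, but our matrix comes from two substitutions and
not from that recursion. Interchanging the factors of a matrix product at the
cost of changing their parameters is a standard device for discrete integrable
systems, known as refactorization; see \cite{MV,Veselov}. No result of any cited
paper is used in our proofs.
\end{remark}

\section{Preliminaries}

We set up the noncommutative notation and then record two elementary facts
about the models. A parameter $\epsilon\in\{0,1\}$ is fixed and mostly
suppressed. The values $0$ and $1$ lead to the first and the second identity of
Theorem~\ref{thm:fin}.

\subsection{Notation for noncommutative series}

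Let $\cA=K\langle\!\langle X,Y,U,V\rangle\!\rangle$ be the algebra of
noncommutative power series over a commutative ring $K$. For $F\in\cA$ and
series $U',V'$ without constant term, $F(U',V')$ is the result of substituting
$U'$ for $U$ and $V'$ for $V$, with $X$ and $Y$ unchanged. We write
$F\equiv F'$ if $F-F'\in\cA Y$. This congruence is preserved by such
substitutions and by left multiplication.

Call $Y$ and the monomials $UX^{k-1}V$ $(k\ge1)$ \emph{blocks}, and let
$\cA_0$ be the subalgebra of series whose monomials are products of blocks.
Every element of $\cA_0$ is congruent to exactly one series
$\sum_{\bc\in\JJ}a_{\bc}w_{\bc}$ with $a_{\bc}\in K$, where
\[
w_{(l_1,k_1,\dots,l_r,k_r)}:=Y^{l_1-1}UX^{k_1-1}V\cdots Y^{l_r-1}UX^{k_r-1}V.
\]
The degree of $w_{\bc}$ is $|\bc|$. For $s\in K$ and $W\in\cA$, put
\begin{equation}\label{eq:subs}
\begin{gathered}
g:=1+(s-1)s^\epsilon\,UV,\\
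V^\flat:=V-s(XV+VY-XVY),\qquad W^\sharp:=W-s(YW+WX-YWX),
\end{gathered}
\end{equation}
and define two linear operators by
\[
\cL F:=(1-sY)\,F(U,V^\flat),\qquad
\cR F:=g\,F\bigl((g^{-1}U)^\sharp,Vg\bigr).
\]
Both preserve $\cA_0$ and the congruence. Taking $K=\ZZ[s]$, we obtain
$\JJ\times\JJ$ matrices $L=L(s)$ and $R=R(s)$ over $\ZZ[s]$ such that
\[
\cL w_{\bd}\equiv\sum_{\bc}L_{\bd,\bc}\,w_{\bc},\qquad
\cR w_{\bd}\equiv\sum_{\bc}R_{\bd,\bc}\,w_{\bc}.
\]
Each operator changes a monomial only by terms of higher degree. Hence $L$ and
$R$ are unitriangular with respect to $|\bc|$. In particular, their columns
have finite support and $L$ is invertible over $\ZZ[s]$.

\begin{lemma}\label{lem:T}
The matrix
\[
T(s):=\frac{R(s)-L(s)}{s-1}\,L(s)^{-1}
\]
has entries in $s^\epsilon\ZZ[s]$, and $T_{\bd,\bc}=0$ unless $|\bd|<|\bc|$.
\end{lemma}

\begin{proof}
It suffices to show that $L=R$ at $s=1$ and, if $\epsilon=1$, at $s=0$. At
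$s=1$ we have $g=1$, $V^\flat=(1-X)V(1-Y)$ and $U^\sharp=(1-Y)U(1-X)$, so that
$\cL w_{\bd}=(\cR w_{\bd})(1-Y)\equiv\cR w_{\bd}$. If $\epsilon=1$ and $s=0$,
both operators are the identity.
\end{proof}

\subsection{Spanning families and limits}

The next lemma is known (see \cite[Lemma~2.4]{HMW} and the references there).
We include a proof for completeness.

\begin{lemma}\label{lem:span}
The $\zeta_q^\dagger(\bk)$ span $\cZ_q$, and those with no entry $\bar1$ span
$\cZ_q^\circ$. The $\zeta_q^{\BZ}(\bk)$ span $\cZ_{q,1}$, and those with no
entry $1$ span $\cZ_{q,1}^\circ$.
\end{lemma}

\begin{proof}
With $s=1/\qq n$ we have $q^{ni}/\qq n^k=(s-1)^is^{k-i}$. Therefore $\cZ_{q,d}$
is spanned by $1$ and the sums
$\sum_{0<n_1<\cdots<n_r}\prod_jf_j(1/\qq{n_j})$ with $f_j\in s^d\QQ[s]$ and
$f_r(1)=0$, while for $\cZ_{q,d}^\circ$ all $f_j$ must vanish at $1$. For
$d=1$, expanding the $f_j$ in the basis $s(s-1)^{k-1}$ $(k\ge1)$ gives both
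claims. For $d=0$, use the basis consisting of $1$ and the $(s-1)s^{k-1}$
$(k\ge1)$. This gives the claim for $\cZ_q^\circ$. After summing over the
variables with $f_j=1$, it also shows that $\cZ_q$ is spanned by the series
\[
\sum_{0=n_0<n_1<\cdots<n_r}\ \prod_{j=1}^r
p_{l_j}(n_j-n_{j-1})\frac{q^{n_j}}{\qq{n_j}^{k_j}}
\qquad(r\ge0,\ l_j,k_j\ge1)
\]
with $p_l(t)=\binom{t-1}{l-1}$. The series $\zeta_q^\dagger(\bc^0)$ is the same
sum with $p_l(t)=\binom{t+l-2}{l-1}$. Either family $(p_l)_{l\ge1}$ is a basis
of $\QQ[t]$, so the spans agree.
\end{proof}

\begin{lemma}\label{lem:limit}
Modulo $q^N\ZZ[[q]]$, the sum $\zeta_{q,N}^\dagger(\bk)$ equals
$\zeta_q^\dagger(\bk)$ for barred $\bk$, and both $\zeta_{q,N}^{\BZ}(\bk)$ and
$\zeta_{q,N}^{\ds,\BZ}(\bk)$ equal $\zeta_q^{\BZ}(\bk)$ for admissible $\bk$.
\end{lemma}

\begin{proof}
Let $\bk\ne\emptyset$. Every summand is divisible by $q^{n_r}$, so the terms
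with $n_r\ge N$ may be dropped. Since $q^{n_r}q^{N-n_j}$ is divisible by $q^N$,
we may also replace $q^{N-n_j}$ by $0$ everywhere.
\end{proof}

\section{Proof of the main theorem}

We first prove the recurrence in $N$, then solve it, and finally identify the
resulting words. Let $\xi_N=(\xi_N(\bc))_{\bc\in\JJ}$ be the row vector given by
\[
\xi_N(\bc):=
\begin{cases}
\zeta_{q,N}^\dagger(\bc^0)&(\epsilon=0),\\
(-1)^{|\bc|}\,\zeta_{q^{-1},N}^{\ds,\BZ}(\bc^1)&(\epsilon=1).
\end{cases}
\]
The substitution $q\mapsto q^{-1}$ acts on the factors of the sums by
\begin{equation}\label{eq:inv}
\frac{q^m}{\qq m}\longmapsto-\frac1{\qq m},\qquad
\frac{q^{n(k-1)}}{\qq n^k}\longmapsto(-1)^k\frac{q^n}{\qq n^k}.
\end{equation}
The entries of $\bc^1$ add up to $|\bc|$. So for $\epsilon=1$, $\xi_N(\bc)$ is
the sum defining $\zeta_{q,N}^{\ds,\BZ}(\bc^1)$, with the factors
$1/\qq{N-n_j}$ for $j\in A$ and $q^{n_j}/\qq{n_j}^{k_j}$ for $j\notin A$.

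\subsection{Generating functions}

In this subsection $K=\QQ(q)$. For $m,n\ge1$, put
$\lambda_n:=q^n/\qq n^\epsilon$ and
\[
P_m:=\Bigl(1-\frac Y{\qq m}\Bigr)^{-1},\qquad
Q_n:=1+\epsilon\lambda_nY+\lambda_nU(\qq n-X)^{-1}V.
\]

\begin{lemma}\label{lem:product}
The product $\Phi_N:=(P_{N-1}Q_1)(P_{N-2}Q_2)\cdots(P_1Q_{N-1})$, with
$\Phi_1=1$, satisfies
\[
\Phi_N\equiv\sum_{\bc\in\JJ}\xi_N(\bc)\,w_{\bc}.
\]
\end{lemma}

\begin{proof}
The blocks of $w_{\bc}$ correspond, in order, to the entries of
$\bc^\epsilon$. When the product is expanded, $P_{N-n}$ supplies any number of
blocks $Y$, each with the factor $1/\qq{N-n}$. After these, $Q_n$ supplies at
most one block: either $UX^{k-1}V$ with the factor $q^n/\qq n^{k+\epsilon}$,
or, if $\epsilon=1$, $Y$ with the factor $q^n/\qq n$. Put $n_i=n$ if the $i$th
block comes from $P_{N-n}Q_n$. The constraints are then $0<n_i<N$ and
$n_i\le n_{i+1}$, with strict inequality when the $i$th block comes from a
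factor $Q$. This is the definition of $\xi_N(\bc)$; for $\epsilon=1$, the set
$A$ records the blocks that come from the factors $P$.
\end{proof}

The following exchange relation is the key step.

\begin{lemma}\label{lem:exchange}
Let $N\ge1$ and take $s=1/\qq N$ in \eqref{eq:subs}. Put $W:=g^{-1}U$,
$Q_n^\flat:=Q_n(U,V^\flat)$ and $Q_n^\sharp:=Q_n(W^\sharp,Vg)$. Then
\[
Q_n^\flat P_{N-n}=g\,P_{N-n}Q_n^\sharp\,g^{-1}\quad(0<n<N),
\qquad\qquad g^{-1}Q_N^\flat\equiv1.
\]
\end{lemma}

\begin{proof}
Let $1\le n\le N$ and $m=N-n$, and abbreviate
\[
a:=\qq n-X,\qquad b:=\qq m-Y,\qquad D:=1+\epsilon\lambda_nY,
\]
so that $Q_n=D+\lambda_nUa^{-1}V$. We have $g=1+s\lambda_NUV$, and hence
$g^{-1}=1-s\lambda_NWV$. Since $1-X=a+q^n$ and $1-Y=b+q^m$,
\begin{align*}
V^\flat&=s\bigl((1-X)V(1-Y)-q^NV\bigr)=s\bigl((1-X)Vb+q^maV\bigr),\\
W^\sharp&=s\bigl((1-Y)W(1-X)-q^NW\bigr)=s\bigl(bW(1-X)+q^mWa\bigr).
\end{align*}
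It follows that
\begin{align*}
g^{-1}Q_n^\flat&=g^{-1}D+\lambda_nWa^{-1}V^\flat
=D+sWV(\lambda_nq^m-\lambda_ND)+s\lambda_nWa^{-1}(1-X)Vb,\\
Q_n^\sharp g^{-1}&=Dg^{-1}+\lambda_nW^\sharp a^{-1}V
=D+s(\lambda_nq^m-\lambda_ND)WV+s\lambda_nbWa^{-1}(1-X)V.
\end{align*}
Now $\lambda_nq^m-\lambda_ND=\epsilon\lambda_n\lambda_Nb$. Indeed, both sides
vanish for $\epsilon=0$, and for $\epsilon=1$ this is the identity
$1/\qq n-1/\qq N=q^n\qq m/(\qq n\qq N)$. Thus, with
$H:=s\lambda_nW\bigl(a^{-1}(1-X)+\epsilon\lambda_N\bigr)V$,
\[
g^{-1}Q_n^\flat=D+Hb,\qquad Q_n^\sharp g^{-1}=D+bH.
\]
If $m\ge1$, then $P_m=\qq m\,b^{-1}$ commutes with $D$, so
$(D+Hb)P_m=P_m(D+bH)$. This is the first claim. If $m=0$, then $b=-Y$, so
$D+Hb\equiv1$. This is the second.
\end{proof}

\begin{proposition}\label{prop:rec}
For $N\ge1$ and $s=1/\qq N$, we have $\xi_{N+1}L(s)=\xi_NR(s)$. Equivalently,
\begin{equation}\label{eq:rec}
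\xi_{N+1}-\xi_N=\frac{q^N}{\qq N}\,\xi_N\,T\Bigl(\frac1{\qq N}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The factor $1-sY$ in $\cL$ cancels the first factor $P_N$ of $\Phi_{N+1}$.
Hence Lemma~\ref{lem:exchange} gives
\begin{align*}
\cL\Phi_{N+1}&=(Q_1^\flat P_{N-1})\cdots(Q_{N-1}^\flat P_1)\,Q_N^\flat\\
&=g\,(P_{N-1}Q_1^\sharp)\cdots(P_1Q_{N-1}^\sharp)\,g^{-1}Q_N^\flat
\equiv g\,\Phi_N(W^\sharp,Vg)=\cR\Phi_N.
\end{align*}
By Lemma~\ref{lem:product}, this is the first formula. Multiplying it by
$L(s)^{-1}$ and using $s-1=q^N/\qq N$, we get \eqref{eq:rec}.
\end{proof}

\subsection{The explicit words and the proof of the theorems}

\begin{definition}\label{def:E}
Put $\fE^\epsilon(\emptyset):=1$ and, for $\bc\ne\emptyset$,
\[
\fE^\epsilon(\bc):=\sum_{|\bd|<|\bc|}\fE^\epsilon(\bd)\,y\,T_{\bd,\bc}(x).
\]
In other words, $\fE^\epsilon(\bc)$ is the $(\emptyset,\bc)$ entry of
$(1-yT(x))^{-1}$. By Lemma~\ref{lem:T}, $\fE^0(\bc)\in\h^1$ and
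$\fE^1(\bc)\in\h^{\ge2}$. With $\theta$ the ring automorphism $x\mapsto-x$,
$y\mapsto-y$, set
\[
\fE_q(\bc):=\fE^0(\bc),\qquad
\fD_q(\bc):=(-1)^{|\bc|}\theta\bigl(\fE^1(\bc)\bigr).
\]
\end{definition}

\begin{proof}[Proof of Theorems~\ref{thm:fin} and~\ref{thm:inf}]
For $u\in\h^1$ and $p\in\ZZ[x]$, separating the terms whose last summation
variable is $N$ gives
\[
Z_{q,N+1}^\dagger\bigl(u\,y\,p(x)\bigr)-Z_{q,N}^\dagger\bigl(u\,y\,p(x)\bigr)
=\frac{q^N}{\qq N}\,Z_{q,N}^\dagger(u)\,p\Bigl(\frac1{\qq N}\Bigr).
\]
So the row vector $\bigl(Z_{q,N}^\dagger(\fE^\epsilon(\bc))\bigr)_{\bc}$
satisfies the recurrence \eqref{eq:rec}. At $N=1$ it agrees with $\xi_1$, both
having the entry $1$ at $\emptyset$ and $0$ elsewhere. Therefore
\[
\xi_N(\bc)=Z_{q,N}^\dagger\bigl(\fE^\epsilon(\bc)\bigr)
\qquad(N\ge1,\ \bc\in\JJ).
\]
For $\epsilon=0$ this is the first identity of Theorem~\ref{thm:fin}. For
$\epsilon=1$, replace $q$ by $q^{-1}$. Since
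$Z_{q^{-1},N}^\dagger=Z_{q,N}^{\BZ}\circ\theta$ by \eqref{eq:inv}, we obtain the
second identity. Letting $N\to\infty$ by Lemma~\ref{lem:limit} yields the
identities of Theorem~\ref{thm:inf}, and \eqref{eq:conj} follows from
Lemma~\ref{lem:span}.
\end{proof}

\begin{remark}
The nonzero entries in the columns $(1,1)$ and $(2,2)$ of $T$ are
$T_{\emptyset,(1,1)}=s^\epsilon$, $T_{\emptyset,(2,2)}=s^{2+\epsilon}$ and
$T_{(1,1),(2,2)}=-s$. Thus
$\fE^\epsilon(2,2)=yx^{2+\epsilon}-yx^\epsilon yx$, which gives the known
relations
\[
\zeta_q^\dagger(\bar1,2)=\zeta_q^\dagger(3)-\zeta_q^\dagger(1,2),\qquad
\zeta_q^{\BZ}(1,3)=\zeta_q^{\BZ}(4)-\zeta_q^{\BZ}(2,2).
\]
\end{remark}

\subsection{Comparison with the original recursion}\label{sec:compare}

It remains to see that our words are those of \cite{HMW}. This only requires
expanding $\cL$ and $\cR$. We recall the notation of that paper.

Fix $\bc=(c_1,\dots,c_{2r})\in\JJ$. A \emph{domino} is a subset $\{i,i+1\}$ of
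$\{1,\dots,2r\}$; we call it odd or even according to the parity of $i$. Below,
$A$ runs through the subsets of $\{i\mid c_i=1\}$ that are disjoint unions of
dominoes with no two odd dominoes adjacent, and $B$ runs through all subsets of
$\{i\mid c_i>1\}$. Let $\kappa(A)$ be the number of dominoes making up $A$, and
$\eo(A)$ the number of even ones. Lowering the entries of $\bc$ in $B$ by $1$
and deleting those in $A$ gives a sequence $\bc_{A,B}\in\JJ$. Let $\alpha(B)$
count the pairs $\{2i,2i+1\}$ $(0\le i\le r)$ that meet $B$, and $\beta(B)$ the
pairs $\{2i-1,2i\}$ that meet $B$. Finally, $\beta_A(B)$ is the value of $\beta$
on $B$ after the positions in $A$ are removed and the others renumbered.

\begin{proposition}\label{prop:same}
For $\bc\ne\emptyset$,
\begin{equation}\label{eq:HMW}
\begin{split}
\fE^\epsilon(\bc)={}&-\sum_{B\ne\emptyset}(-1)^{\#B}\,
\fE^\epsilon(\bc_{\emptyset,B})\,x^{\alpha(B)}
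+\sum_{B\ne\emptyset}(-1)^{\#B}\,\fE^\epsilon(\bc_{\emptyset,B})\,
y\,\frac{x^{\beta(B)}-x^{\alpha(B)}}{x-1}\\
&+\sum_{A\ne\emptyset}\sum_B(-1)^{\eo(A)+\#B}\,\fE^\epsilon(\bc_{A,B})\,
y\,(x-1)^{\kappa(A)-1}x^{\epsilon\kappa(A)+\beta_A(B)}.
\end{split}
\end{equation}
Hence $\fE_q(\bc)$ and $\fD_q(\bc)$ are the elements of
\cite[Definition~3.6]{HMW}.
\end{proposition}

\begin{proof}
Put $\mu=(s-1)s^\epsilon$. We claim that
\begin{equation}\label{eq:entries}
L_{\bd,\bc}=\sum_{B:\ \bc_{\emptyset,B}=\bd}(-1)^{\#B}s^{\alpha(B)},\qquad
R_{\bd,\bc}=\sum_{A,B:\ \bc_{A,B}=\bd}
(-1)^{\eo(A)+\#B}\mu^{\kappa(A)}s^{\beta_A(B)}.
\end{equation}
Replacing the $i$th letter $V$ of $w_{\bd}$ by $V^\flat$ raises none, one or
both of $d_{2i},d_{2i+1}$ by $1$, with the factor $1$, $-s$ or $s$,
respectively. For the last $V$, the terms ending in $Y$ are discarded, and the
factor $1-sY$ takes care of $d_1$. This proves the formula for $L$.

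The operator $\cR$ is the substitution $U\mapsto U^\sharp$ followed by
$F\mapsto gF(g^{-1}U,Vg)$. The first step acts as above on the pairs
$d_{2i-1},d_{2i}$ and contributes $(-1)^{\#B}s^{\beta_A(B)}$. The second step
inserts entries $1$, in two ways.
\begin{itemize}
\item The series $g^{-1}U=U\sum_{j\ge0}(-\mu VU)^j$ inserts a chain of $j$ even
dominoes between $d_{2i-1}$ and $d_{2i}$, with the factor $(-\mu)^j$.
\item Each $g=1+\mu UV$ inserts at most one odd domino, at the beginning or
after some $d_{2i}$, with the factor $\mu$.
\end{itemize}
So a set of positions arises as the set of inserted positions exactly when each
of its maximal intervals is a chain of even dominoes or a single odd domino,
and it then arises in one way. Adjacent dominoes have the same parity, so these
are precisely the sets $A$. This proves \eqref{eq:entries}.

Let $e$ be the unit row vector at $\emptyset$. Definition~\ref{def:E} says that
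$\fE^\epsilon-e=\fE^\epsilon\,y\,T(x)$. Multiplying on the right by $L(x)$
gives
\[
(\fE^\epsilon-e)\,L(x)=\fE^\epsilon\,y\,\frac{R(x)-L(x)}{x-1}.
\]
For $\bc\ne\emptyset$ we have $L_{\emptyset,\bc}=0$, and by \eqref{eq:entries}
the $\bc$ entry of this identity is \eqref{eq:HMW}. When the quotient and the
power of $x-1$ are expanded in powers of $x$, \eqref{eq:HMW} becomes the
recursion defining $\fE_q^\epsilon$ in \cite[Definition~3.6]{HMW}. The initial
value and the passage to $\fE_q$ and $\fD_q$ are also the same as there.
\end{proof}

\end{document}
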